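\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30truemm]{geometry}
\setlist[enumerate]{label=(\alph*),font=\normalfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}

\title{On the unboundedness of Mertens functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11N56; Secondary: 11M26, 11R42, 42A05}

\begin{document}

\begin{abstract}
We prove that either the Mertens function is $\Omega_\pm(\sqrt x(\log\log\log x)^{1-\eps})$ for every $\eps>0$, or the primes in short intervals exceed the upper bound predicted by the law of the iterated logarithm. We also show that Ingham's theorem on the unboundedness of $M(x)/\sqrt x$ needs only a proportion $(\log T)^{-0.38}$ of the zeros to be linearly independent, and we determine the limit of this approach. Both results extend to number fields. In addition, we disprove a conjectured bound for the negative discrete moments of Dedekind zeta functions, and show that for almost all quadratic fields the Mertens inequality fails by a factor $(\log D)^{1/4-\eps}$.
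\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n_K$, let $\mu$ be the M\"obius function on its nonzero integral ideals, and put
\[
M_K(x)=\sum_{N(\mathfrak a)\le x}\mu(\mathfrak a),\qquad
M_K^-=\liminf_{x\to\infty}\frac{M_K(x)}{\sqrt x},\qquad
M_K^+=\limsup_{x\to\infty}\frac{M_K(x)}{\sqrt x}.
\]
We drop the subscript when $K=\QQ$, and write $\log_j$ for the $j$-fold iterated logarithm.

Odlyzko and te Riele \cite{OtR} showed that $M^+>1$ and $M^-<-1$, and Hurst \cite{Hurst} replaced $1$ by $1.826$. Hu, Kaneko, Martin and Schildkraut \cite{HKMS} proved that $\max(M_K^+,-M_K^-)>1$ for all but finitely many fields of each degree. The expected truth for $K=\QQ$, and the main open problem in the subject, is that $M^\pm=\pm\infty$. We do not prove this unconditionally. We deduce it from an \emph{upper} bound for primes, and separately from the independence of a set of zeros of density zero.

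For general $K$ we shall usually suppose that
\begin{equation}\label{eq:R}
\zeta_K(\sigma)\ne0\qquad(\tfrac12\le\sigma<1).
\end{equation}
This holds for $K=\QQ$. When it fails, $M_K(x)/\sqrt x$ is already known to be unbounded, though perhaps in one direction only \cite[\S2.3]{HKMS}.

\subsection{Primes in short intervals}
Let $\psi_K$ be the Chebyshev function of $K$. Montgomery and Soundararajan \cite{MS} predict that $\psi(x+h)-\psi(x)-h$ is approximately Gaussian with variance $h\log(x/h)$. Extrapolate this to $h\ge x/\log x$. The range $[1,x]$ is covered by $O(\log^2x)$ intervals of relative length $h/x$, so no deviation should exceed $O(\sqrt{\log_2x})$ standard deviations. This suggests the following conjectural law of the iterated logarithm:
\begin{equation}\label{eq:LIL}
\psi(x+h)-\psi(x)-h\ll\bigl(h\log(x/h)\log_2x\bigr)^{1/2}\qquad(x/\log x\le h\le x/2).
\end{equation}
Our main result is an unconditional dichotomy.

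\begin{thm}\label{thm:main}
Let $K$ satisfy \eqref{eq:R} and let $0\le\theta<1$. There is an $\eta>0$ such that at least one of the following holds.
\begin{enumerate}
\item The function $M_K(x)/\bigl(\sqrt x(\log_3x)^\theta\bigr)$ is unbounded both above and below as $x\to\infty$.
\item There are arbitrarily large $x$, and $h\in[x/\log x,x/2]$, with
\[
|\psi_K(x+h)-\psi_K(x)-h|\ge\bigl(h\log(x/h)\log_2x\bigr)^{1/2}(\log_3x)^\eta.
\]
\end{enumerate}
For $K=\QQ$ and $\theta=0$ one may take $\eta=0.19$.
\end{thm}

\begin{cor}\label{cor:main}
If \eqref{eq:LIL} holds, then $M(x)=\Omega_\pm\bigl(\sqrt x(\log_3x)^{1-\eps}\bigr)$ for every $\eps>0$.
\end{cor}

Gonek conjectured that the true exponent is $5/4$. Lamzouri \cite{Lam} and Ng \cite{Ng} obtain the corresponding $\Omega$-result by assuming an effective linear independence conjecture for all the zeros, together with unproved upper bounds for negative moments of $\zeta'(\rho)$. Corollary~\ref{cor:main} uses neither. A dichotomy of a different kind is due to Kaczorowski \cite{Kac}: at least one of $M(x)$ and $\sum_{n\le x}\mu(n)\cos(x/n)$ is $\Omega(\sqrt x\log_3x)$.

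\subsection{Linear relations among the zeros}
Ingham \cite{Ingham} proved that if $M^+$ or $M^-$ is finite, then the positive ordinates of the zeros of $\zeta(s)$ satisfy infinitely many integer relations. Bateman et al.\ \cite{Bateman} showed that relations with small coefficients must occur. The criterion of Anderson and Stark \cite{AS} (see also \cite{BT}) applies to a subset of the ordinates, but requires that no further ordinate in the relevant range be a small combination of its members. We show that finiteness of $M^+$ or $M^-$ forces almost every ordinate to be a signed sum of others.

A set of reals is \emph{dissociated} if its finite subsets have distinct sums. In particular, linearly independent sets are dissociated. Let $r=r_K$ be the number of field factors of $K\otimes_\QQ K$. Thus $r=1$ only for $K=\QQ$, and $r=n_K$ if $K/\QQ$ is Galois. Put
\[
\omega_K=1+\frac{\sqrt{r^2+4r}-r}2<2,\qquad\text{so that}\quad\omega_\QQ=\frac{1+\sqrt5}2.
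\]

\begin{thm}\label{thm:dissoc}
Let $K$ satisfy \eqref{eq:R}, and suppose that $M_K^+<\infty$ or $M_K^->-\infty$. Then every dissociated set $B$ of positive ordinates of zeros of $\zeta_K(s)$ satisfies, for every $\eps>0$,
\[
\sum_{b\in B,\ b\le T}\frac1b\ll(\log T)^{\omega_K+\eps}.
\]
\end{thm}

The same sum over all the ordinates has order $(\log T)^2$. Taking $B$ maximal, we find that every ordinate is a sum, with signs $\pm1$, of distinct members of a set of relative logarithmic density zero. Taking $B$ to be the greedy basis over $\QQ$ and summing by parts gives the following, where $N(T)$ counts the zeros of $\zeta(s)$ with ordinates in $(0,T]$.

\begin{cor}
Suppose that, for all large $T$, these ordinates span a $\QQ$-vector space of dimension at least $N(T)/(\log T)^{0.38}$. Then $M^+=\infty$ and $M^-=-\infty$.
\end{cor}

Write $J^K_k(T)=\sum_{0<\gamma\le T}|\zeta_K'(\rho)|^{2k}$, where $\gamma=\Imag\rho$. The next result shows, under standard conjectures, that the golden ratio cannot be lowered by an argument that uses only the moduli $|\zeta'(\rho)|$ and very accurate approximations to the ordinates.

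\begin{thm}\label{thm:sharp}
Assume the Riemann hypothesis and $J_{-1}(T)\ll T^{1+\alpha}$ for some $0\le\alpha<1$. Let $0<\beta<1-\alpha$ and $\eps>0$. There are signs $s_\gamma$ and distinct reals $\tilde\gamma$ with $|\tilde\gamma-\gamma|\le\exp(-\gamma^\beta)$ such that
\begin{enumerate}
\item the series $\sum_{\gamma>0}s_\gamma e^{i\tilde\gamma y}/(\rho\zeta'(\rho))$, suitably grouped, converges uniformly to a bounded function on $\RR$;
\item some linearly independent set $B$ of the $\tilde\gamma$ has $\sum_{b\in B,\,b\le T}1/b\gg(\log T)^{\omega_\QQ-\eps}$ for large $T$.
\end{enumerate}
\end{thm}

\subsection{Dependence on the field}
The analytic estimates behind these theorems have two further applications.

\begin{thm}\label{thm:moments}
Suppose that the nontrivial zeros of $\zeta_K(s)$ are simple and lie on the critical line. Then for all $k>0$ and $\eps>0$,
\[
J^K_{-k}(T)\gg T(\log T)^{1-2k+rk^2-\eps}.
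\]
\end{thm}

For $K=\QQ$ this is known without the $\eps$ \cite{HLZ,GZ}. The case $k=1$ shows that the bound $J_{-1}^K(T)\ll T$, proposed for abelian fields under the Riemann hypothesis in \cite[\S4.1]{HKMS}, fails for every $K\ne\QQ$. The weaker hypothesis $J^K_{-1}(T)\ll T^{1+\alpha}$ with $\alpha>0$ is not contradicted. In \S\ref{sec:tails} we use $k=\frac12$ to answer \cite[Question~7.3]{HKMS} in the negative. Our last result is unconditional.

\begin{thm}\label{thm:quad}
Let $\eps>0$. All but $o(X)$ of the quadratic fields $K$ of absolute discriminant at most $X$ satisfy
\[
\max(M_K^+,-M_K^-)\ge(\log X)^{1/4-\eps}.
\]
For those among them that satisfy \eqref{eq:R}, the maximum may be replaced by the minimum.
\end{thm}

The central step is Proposition~\ref{prop:key}: a sparse trigonometric polynomial that is bounded on one side, and has few small coefficients, cannot have a large dissociated set of frequencies. This gives Theorem~\ref{thm:dissoc}. It follows that the phases $e^{i\gamma y}$ return close to $1$ sooner than Dirichlet's theorem guarantees. Littlewood's method turns such an early return into the irregularity in Theorem~\ref{thm:main}(b).

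\section{Preliminaries}

\subsection{Notation and conventions}
Outside \S\ref{sec:quad} the field $K$ is fixed, and implied constants may depend on it and on other fixed parameters. The letter $p$ denotes a prime. The number of ordinates of $\zeta_K(s)$ is $\asymp T\log T$ in $(0,T]$ and in $(T,2T]$, and is $O(\log T)$ in $(T,T+1]$. For a finite set $\Gamma$ of positive reals we put
\[
H(\Gamma)=\sum_{\lambda\in\Gamma}\frac1\lambda.
\]
Let $n(p)$ be the number of prime ideals of $K$ of norm $p$. For unramified $p$, the number of such ideals in all the factors of $K\otimes_\QQ K$ together is $n(p)^2$. The prime ideal theorem therefore gives
\begin{equation}\label{eq:rank}
\sum_{p\le x}\frac{n(p)^2}p=r\log_2x+O(1).
\end{equation}
Finally, put $\phi(y)=e^{-y/2}M_K(e^y)$ and, when the zeros are simple and on the critical line,
\[
c(\gamma)=\frac1{\rho\zeta_K'(\rho)},\qquad P_T(y)=\sum_{|\gamma|<T}\Bigl(1-\frac{|\gamma|}T\Bigr)c(\gamma)e^{i\gamma y}.
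\]

\subsection{Analytic properties of Dedekind zeta functions}
The next three results are proved in \S\ref{sec:details}. The first is an effective form of \cite[Theorem~1]{Ingham}.

\begin{lem}\label{lem:ingham}
Let $K$ satisfy \eqref{eq:R}. Suppose that, for one choice of sign, $\pm\phi(y)\ge-A(y)$ for all $y\ge0$, where $A$ is positive and non-decreasing and $A(y)\ll\log(2+y)$. Then the nontrivial zeros of $\zeta_K(s)$ are simple and on the critical line. For large $T$, the ordinates with $|\gamma|\le2T$ are at least $T^{-O(1)}$ apart and satisfy $|c(\gamma)|\le T^{O(1)}$, and
\[
\pm P_T(y)\ge-A(2y)-1\qquad(y\ge e^T).
\]
\end{lem}

The second is a version of an inequality of Soundararajan \cite{Sound}; see also \cite{Chandee}.

\begin{lem}\label{lem:sound}
Let $L(s)$ be $\zeta_K(s)$ or a primitive quadratic $L$-function $L(s,\chi_D)$, assume the Riemann hypothesis for it, and write $-L'/L(s)=\sum\Lambda_L(m)m^{-s}$. Let $t\ge2$ and $x\ge e^4$. In the first case put $q=t$ and suppose that $x\le t$. In the second put $q=|D|t$. Define
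\[
\mathcal D(t)=\sum_{\substack{m\le x\\ m=p\text{ or }p^2}}\frac{\Lambda_L(m)w(m)}{m^{1/2+it}\log m},\qquad w(m)=m^{-1/\log x}\,\frac{\log(x/m)}{\log x}.
\]
Then, uniformly in $D$,
\[
\log|L(\tfrac12+it)|\le\Real\mathcal D(t)+O\Bigl(1+\frac{\log q}{\log x}\Bigr).
\]
If $L(\frac12+it)=0$, the same bound holds for $\log\bigl(|L'(\frac12+it)|/\log x\bigr)$.
\end{lem}

For $K=\QQ$, the third follows from the moment bounds of Kirila \cite{Kirila}.

\begin{prop}\label{prop:ld}
Assume the Riemann hypothesis for $\zeta_K(s)$. For fixed $a,\eps>0$,
\[
\#\{T<\gamma\le2T:|\zeta_K'(\rho)|\ge(\log T)^{1+a}\}\ll T(\log T)^{1-a^2/r+\eps}.
\]
\end{prop}

\section{Trigonometric polynomials bounded on one side}

Let $B$ be a finite dissociated set of positive reals. For $v\in\{0,\pm1\}^B$, write $|v|$ for the size of its support and $\lambda(v)=\sum_bv_bb$. A Riesz product $\prod_{b\in B}(1+\cos(t_b-by))$ is non-negative and has mean $1$ in $y$, so its Fourier coefficients have modulus at most $1$. Taking all $t_b=0$ gives
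\begin{equation}\label{eq:riesz}
\sum_{v:\ \lambda(v)=\lambda}2^{-|v|}\le1\qquad(\lambda\in\RR).
\end{equation}
Combining Riesz products with random selection is a technique from the theory of Sidon sets \cite{Pisier,Bourgain}.

\subsection{The general result}

\begin{prop}\label{prop:key}
Let $\Gamma$ be a finite set of positive reals, and suppose that $P(y)=2\Real\sum_{\lambda\in\Gamma}c_\lambda e^{i\lambda y}\ge-A$ on $\RR$, where every $c_\lambda\ne0$. For $W>0$ put $\Gamma_W=\{\lambda\in\Gamma:\lambda|c_\lambda|<1/W\}$. Then for every dissociated $B\subseteq\Gamma$, every integer $L\ge1$ and every $0<\tau\le\frac14$,
\[
\tau H(B)\le L4^LAW+L2^LH(\Gamma_W)+(4\tau)^LH(\Gamma).
\]
\end{prop}

\begin{proof}
Put $c_{-\lambda}=\overline{c_\lambda}$, and $c_\lambda=0$ for $\lambda\notin\pm\Gamma$.

\emph{Step 1: removing long relations.} Call $v$ \emph{long} if $|v|>L$ and $\lambda(v)\in\Gamma$. Select each element of $B$ independently with probability $\tau$. For every long $v$ whose support has been selected, delete the largest element of that support, which is at least $\lambda(v)/|v|$. For long $v$ we have $|v|\tau^{|v|}\le2^{-|v|}(4\tau)^L$, so by \eqref{eq:riesz} the expected value of $H$ on the deleted set is at most $(4\tau)^LH(\Gamma)$. Hence there is a set $B'=\{b_1<\dots<b_d\}\subseteq B$ that supports no long vector and has
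\begin{equation}\label{eq:Bprime}
H(B')\ge\tau H(B)-(4\tau)^LH(\Gamma).
\end{equation}

\emph{Step 2: choosing phases one at a time.} The mean of $P(y)\prod_j(1+\cos(t_j-b_jy))$ is
\[
G(t)=\sum_{v\in\{0,\pm1\}^{B'}}2^{-|v|}c_{\lambda(v)}e^{iv\cdot t}\ge-A.
\]
Every nonzero term has $1\le|v|\le L$. Grouping the terms by the last nonzero coordinate of $v$, write
\[
G(t)=\sum_{j=1}^d2\Real\bigl(e^{it_j}F_j(t_1,\dots,t_{j-1})\bigr).
\]
The polynomial $F_j$ is nonzero, since its constant term is $c_{b_j}/2$. Choose $t_1,t_2,\dots$ at random in turn, giving $t_j$ the conditional density $1-\frac12\cos(t_j+\arg F_j)$ with respect to $dt_j/2\pi$, where $\arg0=0$. Then $\EE G=-\frac12\sum_j\EE|F_j|$, and so
\begin{equation}\label{eq:sumF}
\sum_j\EE|F_j|\le2A.
\end{equation}

We claim that every nonzero trigonometric polynomial $F$ with frequencies in $\{0,\pm1\}^d$ has a frequency $u$ with $\hat F(u)\ne0$ and $\EE|F|\ge2^{-|u|}|\hat F(u)|$. This is clear for constants. Otherwise let $t_k$ be the last variable on which $F$ depends, and write $F=F^0+F^+e^{it_k}+F^-e^{-it_k}$. The conditional density of $t_k$ is at least $\frac12$, and $\int|F|\,dt_k/2\pi\ge|F^\pm|$. Thus $\EE|F|\ge\frac12\EE|F^\pm|$. One of $F^\pm$ is nonzero, so the claim follows by induction on $k$.

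Apply the claim to $F_j$. We obtain a vector $v_j$ whose last nonzero coordinate is the $j$th, such that $|v_j|\le L$, $\lambda_j:=|\lambda(v_j)|\in\Gamma$ and $\EE|F_j|\ge2\cdot4^{-L}|c_{\lambda_j}|$. By \eqref{eq:sumF}, $\sum_j|c_{\lambda_j}|\le4^LA$.

\emph{Step 3: counting.} We have $\lambda_j\le Lb_j$. The vectors $\pm v_j$ are all distinct, so by \eqref{eq:riesz} no value occurs more than $2^L$ times among the $\lambda_j$. Separating the $j$ with $\lambda_j\in\Gamma_W$ from the others gives
\[
H(B')\le L\sum_j\frac1{\lambda_j}\le LW\sum_j|c_{\lambda_j}|+L2^LH(\Gamma_W).
\]
Together with \eqref{eq:Bprime}, this proves the proposition.
\end{proof}

\subsection{Two lemmas on dissociated sets}
The first, in the spirit of \cite{Bourgain}, lets us combine dissociated sets of very different sizes.

\begin{lem}\label{lem:merge}
Let $B_0$ and $B$ be finite dissociated sets of positive reals, with $|B|=m$. There is a set $C\subseteq B\setminus B_0$ such that $B_0\cup C$ is dissociated and $|C|\ge m/4-2|B_0|\log(2m+1)$.
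\end{lem}

\begin{proof}
Let $\Sigma$ consist of the integer combinations of $B_0$ with coefficients in $[-m,m]$. Form $S\subseteq B$ by selecting each element independently with probability $\frac14$. Let $L(S)\ge0$ be the largest $|v|$ among the $v$ supported in $S$ with $\lambda(v)\in\Sigma$. By \eqref{eq:riesz},
\[
\EE\,2^{L(S)}\le\sum_{\lambda(v)\in\Sigma}2^{|v|}4^{-|v|}\le|\Sigma|\le(2m+1)^{|B_0|}.
\]
By Jensen's inequality, some $S$ has $|S|-L(S)\ge m/4-2|B_0|\log(2m+1)$.

Take a maximal family of nonzero vectors $v$, with disjoint supports in $S$, for which $\lambda(v)$ is a $\{0,\pm1\}$-combination of $B_0$. The family has at most $m$ members, so its sum is mapped into $\Sigma$ by $\lambda$. The supports therefore cover at most $L(S)$ elements. By maximality, the remaining elements of $S$ form the required set $C$.
\end{proof}

The second shows that a lack of dissociated subsets forces an early return. The bound for subset sums in its proof is essentially due to Bedert \cite{Bedert}, and the rest is the argument for the Welch bound.

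\begin{lem}\label{lem:return}
Let $\Gamma$ be a set of $s$ positive reals with no dissociated subset of more than $d$ elements, where $1\le d\le s$. Put $E=2d\log(es/d)+1$. For every $U>0$ there is a $y\in[U,Ue^E]$ with $\sum_{\lambda\in\Gamma}\sin^2(\lambda y/2)\le E$.
\end{lem}

\begin{proof}
Order $\mathbb Z_{\ge0}^\Gamma$ by coordinate sum and then lexicographically. Call $u$ \emph{reduced} if it is the least vector with its value of $\sum u_\lambda\lambda$. The order is compatible with addition, so a vector lying coordinatewise below a reduced vector is reduced. Distinct reduced vectors have distinct values. Hence the support of a reduced vector is dissociated. Every subset sum of $\Gamma$ is the value of a reduced vector with coordinate sum at most $s$, so the number $R$ of distinct subset sums satisfies
\[
R\le\sum_{i\le d}\binom si^2\le(es/d)^{2d}=e^{E-1}.
\]
For $1\le k\le2R$, consider the unit vector with coordinates $2^{-s/2}\exp(ikU\sum_{\lambda\in S}\lambda)$, indexed by $S\subseteq\Gamma$. The Gram matrix of these vectors has trace $2R$ and rank at most $R$, so the squared moduli of its entries sum to at least $4R$. Some entry $(k,k')$ off the diagonal thus has squared modulus at least $1/(2R)$. With $y=|k-k'|U$, this says that $\prod_\lambda\cos^2(\lambda y/2)\ge1/(2R)\ge e^{-E}$. Now use $\cos^2t\le\exp(-\sin^2t)$.
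\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:dissoc} and \ref{thm:sharp}}

Suppose that \eqref{eq:R} holds and that Theorem~\ref{thm:main}(a) fails. Then Lemma~\ref{lem:ingham} applies, for one choice of sign, with $A(y)$ a constant multiple of $(\log_2(y+20))^\theta$. Define $a,\kappa\in(0,1)$ by
\[
a+a^2/r=1-\theta,\qquad\kappa=a^2/r.
\]

\begin{lem}\label{lem:H}
Let $T$ be large. Replace the ordinates $\gamma\in(0,T)$ by distinct reals $\tilde\gamma$ with $|\tilde\gamma-\gamma|\le e^{-T}$, and let $\tilde P_T$ be $P_T$ with the frequencies $\pm\gamma$ replaced by $\pm\tilde\gamma$. If $\pm\tilde P_T\ge-O((\log T)^\theta)$ on $\RR$, then every dissociated set $B$ of the $\tilde\gamma$ has $H(B)\ll(\log T)^{2-\kappa+\eps}$.
\end{lem}

\begin{proof}
Put $\ell=\log_2T$ and apply Proposition~\ref{prop:key} to $\pm\tilde P_T$ with
\[
W=8(\log T)^{1+a},\qquad L=\lceil\sqrt\ell\,\rceil,\qquad4\tau=e^{-2\sqrt\ell}.
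\]
Since $H(\Gamma)\ll(\log T)^2$, we get $H(B)\le e^{O(\sqrt\ell)}\bigl((\log T)^{\theta+1+a}+H(\Gamma_W)\bigr)$, and $\theta+1+a=2-\kappa$. The ordinates outside $[1,T/2]$ contribute $O(\log T)$ to $H(\Gamma_W)$. For the others, $\tilde\gamma\in\Gamma_W$ implies $|\zeta_K'(\rho)|>(\log T)^{1+a}$. Summing Proposition~\ref{prop:ld} over dyadic intervals gives $H(\Gamma_W)\ll(\log T)^{2-\kappa+\eps/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dissoc}]
Here $\theta=0$, so $2-\kappa=1+a=\omega_K$. Lemma~\ref{lem:ingham} gives $\pm P_T(y)\ge-O(1)$ for large $y$, and hence for all $y$ by almost periodicity. Apply Lemma~\ref{lem:H} with $\tilde\gamma=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (a) fails. Fix $0<\eps<\kappa/4$ and let $T$ be large.

\emph{Step 1: making $P_T$ periodic.} Apply Dirichlet's theorem to the $O(T\log T)$ numbers $\gamma\exp(T^2)/2\pi$ with $0<\gamma<T$. It gives a $Q\in[\exp(T^2),\exp(T^3)]$ and numbers $\tilde\gamma\in(2\pi/Q)\mathbb Z$ with
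\begin{equation}\label{eq:round}
|\tilde\gamma-\gamma|\le2\pi e^{-T}/Q.
\end{equation}
By Lemma~\ref{lem:ingham} the $\tilde\gamma$ are distinct, and on $[Q,2Q]$ we have $|\tilde P_T-P_T|\le1$ and $\pm P_T\ge-A(4Q)-1$. Since $\tilde P_T$ has period $Q$ and $A(4Q)\ll(\log T)^\theta$, Lemma~\ref{lem:H} applies.

\emph{Step 2: finding an early return.} Put $T_j=T^{1/2}(\log T)^{3j}$ for $1\le j\le J$, where $J\asymp\log T/\log_2T$ is the largest index with $T_J<T$. Let
\[
\Gamma_j=\{\tilde\gamma:0<\gamma\le T_j\},\qquad m_j=\lceil T_j(\log T)^{1-\kappa+2\eps}\rceil.
\]
Suppose that every $\Gamma_j$ has a dissociated subset of size $m_j$. Since $\sum_{i<j}m_i\ll m_j/(\log T)^3$, repeated use of Lemma~\ref{lem:merge} gives disjoint sets $C_j\subseteq\Gamma_j$, with $|C_j|\ge m_j/5$, whose union $B$ is dissociated. Then $H(B)\gg J(\log T)^{1-\kappa+2\eps}$, contrary to Lemma~\ref{lem:H}.

Hence Lemma~\ref{lem:return} applies to some $\Gamma_j$, with $d=m_j$ and $U=T_j$. Here $\log(es/d)\ll\log_2T$ and $\log U\asymp\log T$. The resulting $y$ is less than $Q$, so \eqref{eq:round} lets us replace $\tilde\gamma$ by $\gamma$. We obtain arbitrarily large $U$, and $y\ge U$, with
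\begin{equation}\label{eq:early}
\log y+\sum_{0<\gamma\le U}\sin^2(\gamma y/2)\ll U(\log U)^{1-\kappa+3\eps}.
\end{equation}

\emph{Step 3: passing to the primes.} We follow Littlewood's method \cite[\S15.2]{MV}. Put $\Delta(x)=\psi_K(x)-x$ and $\delta=(\log_2U)/U$. Integrating the explicit formula $\Delta(x)=-\sum_\rho x^\rho/\rho+O(\log x)$ term by term gives, for $t\ge2$,
\[
I(t):=\frac1{2\delta}\int_{t-\delta}^{t+\delta}e^{-u/2}\Delta(e^u)\,du=-2\sum_{\gamma>0}\frac{\sin\gamma\delta}{\gamma\delta}\,\frac{\sin\gamma t}\gamma+O(1).
\]
In particular $I(t)\ll(\log U)^2$, and therefore
\begin{equation}\label{eq:diff}
e^\delta I(y+\delta)-I(y-\delta)=-4\sum_{\gamma>0}w_\gamma\cos\gamma y+O(1),\qquad w_\gamma=\frac{\sin^2\gamma\delta}{\gamma^2\delta}.
\end{equation}
The ordinates up to $1/\delta$ show that $\sum_{0<\gamma\le U}w_\gamma\gg\log U$. Since $w_\gamma\le\delta$, \eqref{eq:early} gives $\sum_{0<\gamma\le U}w_\gamma(1-\cos\gamma y)=o(\log U)$. Also $\sum_{\gamma>U}w_\gamma\ll(\log U)/(\delta U)=o(\log U)$. Hence \eqref{eq:diff} has absolute value $\gg\log U$.

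The left side of \eqref{eq:diff} is the average of $e^{-u/2}(\Delta(e^{u+2\delta})-\Delta(e^u))$ over $y-2\delta\le u\le y$. For some such $u$, with $x=e^u$ and $h=(e^{2\delta}-1)x$, we thus have
\[
|\psi_K(x+h)-\psi_K(x)-h|\gg\sqrt x\log U.
\]
Since $\log x\ge U-1$, we have $x/\log x\le h\le x/2$. By \eqref{eq:early}, $\log_3x\ll\log U$ and
\[
h\log(x/h)\log_2x\ll x(\log U)^{2-\kappa+3\eps}\log_2U.
\]
This proves (b) with $\eta=\kappa/2-2\eps$. For $r=1$ and $\theta=0$ we have $\kappa/2=(3-\sqrt5)/4>0.19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Kirila \cite{Kirila} and Gao \cite{Gao}, the Riemann hypothesis implies $J_k(T)\asymp T(\log T)^{(k+1)^2}$ for every real $k>0$. Put $a=(\sqrt5-1)/2$, fix a small $\eta>0$ and a large $R$, and split the ordinates into blocks $(R^{j-1},R^j]$. In the $j$th block write $Y_\gamma=|\zeta'(\rho)|/j$. For large $j$, the sum $\sum Y_\gamma^{2k}$ over the block is $\ll R^jj^{1+k^2}$, and it has this exact order when $k=a$.

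Taking $k=a\pm\eta$ shows that the $\gamma$ with $Y_\gamma\notin[j^{a-\eta},j^{a+\eta}]$ contribute $O(R^jj^{1+a^2-\eta^2})$ to $\sum Y_\gamma^{2a}$. We may therefore choose a set $B_j$ of $\asymp R^jj^{1-a^2-2a\eta}$ ordinates in the block with $Y_\gamma\ge j^{a-\eta}$. Since $a+a^2=1$,
\[
\sum_{\gamma\in B_j}|c(\gamma)|\ll j^{-1-(2a-1)\eta},\qquad H(B_j)\asymp j^{a-2a\eta}.
\]
The first bound is summable over $j$.

Leave finitely many blocks unchanged. In the others, move the ordinates outside $B_j$ to distinct points of $Q_j^{-1}\mathbb Z$, where $Q_j=\lceil R^{2j}\exp(R^{\beta j})\rceil$. This is possible because each has at least $R^{2j}$ admissible positions. Then move the ordinates in $\bigcup B_j$ one at a time, each to an admissible point outside the $\QQ$-span of $1$ and of all the points already fixed. This gives (b) if $2a\eta<\eps$.

The Salem--Zygmund theorem \cite[Chapter~6]{Kahane} states that, for distinct integers $|n_i|\le N$ with $N\ge2$, there are signs with $\sup_t|\sum\pm z_ie^{in_it}|\ll(\log N\sum|z_i|^2)^{1/2}$. In the $j$th block, $\sum|c(\gamma)|^2\ll R^{(\alpha-1)j}$ and $\log N\ll R^{\beta j}$. With suitable signs, the terms outside $B_j$ thus sum to $O(R^{(\alpha+\beta-1)j/2})$ uniformly in $y$. This is also summable, which proves (a).
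\end{proof}

\section{Proofs of analytic results}\label{sec:details}

\subsection{Proof of Lemma \ref{lem:ingham}}
For $\Real z>\frac12$ we have
\[
\Phi(z):=\frac1{(\frac12+z)\zeta_K(\frac12+z)}=\int_0^\infty\phi(y)e^{-zy}\,dy.
\]
By \eqref{eq:R}, $\Phi$ has no singularity on $[0,\infty)$. Landau's theorem \cite[\S15.1]{MV}, applied to $A\pm\phi\ge0$, shows that the integral converges absolutely for $\Real z>0$. This gives the Riemann hypothesis for $\zeta_K(s)$. Since $|\phi|\le2A\pm\phi$, it also gives
\begin{equation}\label{eq:Phi}
\Phi(z)\ll|\Real z|^{-3/2}\qquad(0<|\Real z|\le\tfrac14),
\end{equation}
first for $\Real z>0$ and then, by the functional equation, for $\Real z<0$.

Choose $C>0$ with $\zeta_K''(s)\ll T^C$ for $\frac12\le\Real s\le\frac34$ and $|\Imag s|\le3T$. For $|\gamma|\le2T$ and $0<\delta\le\frac14$, \eqref{eq:Phi} gives
\[
\delta^{3/2}/T\ll|\zeta_K(\rho+\delta)|\le\delta|\zeta_K'(\rho)|+O(\delta^2T^C).
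\]
With $\delta=T^{-2C-4}$ we find that $|\zeta_K'(\rho)|\gg T^{-C-3}$. Taylor's theorem then shows that the gaps between these ordinates are $\gg T^{-2C-3}$.

Let $S(y)=\sum_{|\gamma|\le2T}c(\gamma)e^{i\gamma y}$, and let $\Psi(z)=\Phi(z)-\sum_{|\gamma|\le2T}c(\gamma)/(z-i\gamma)$ be the Laplace transform of $\phi-S$. In the rectangle $|\Real z|\le\frac14$, $|\Imag z|\le T+1$, it is holomorphic and $\ll T^{O(1)}|\Real z|^{-3/2}$. Average the subharmonic function $|\Psi|^{1/2}$ over discs of radius $\frac18$ and then use Cauchy's estimate. This gives $\Psi,\Psi'\ll T^{O(1)}$ for $|\Real z|\le\frac1{16}$ and $|\Imag z|\le T$.

The Fej\'er kernel $k(u)=\frac1{2\pi}\int_{-T}^T(1-|t|/T)e^{itu}\,dt$ is non-negative, has integral $1$, and is $O(u^{-2})$. For $0<\delta\le\frac1{16}$, an integration by parts yields
\[
\int_0^\infty(\phi-S)(u)e^{-\delta u}k(y-u)\,du=\frac1{2\pi}\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)\Psi(\delta+it)e^{ity}\,dt\ll\frac{T^{O(1)}}y.
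\]
As $\delta\to0$, the integral of $S(u)e^{-\delta u}k(y-u)$ tends to $P_T(y)+O(T^{O(1)}/y)$. The integral of $\pm\phi(u)e^{-\delta u}k(y-u)$ is at least $-A(2y)-O((\log y)/y)$. The lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:sound}}
Put $\delta=1/\log x$, $s_0=\frac12+\delta+it$ and $F=\sum_\rho\delta/|s_0-\rho|^2$. Let $\Xi$ be the entire completion of $L$. By the Hadamard product, $|\Xi(\sigma+it)|$ increases for $\sigma\ge\frac12$, and so does $|\Xi(\sigma+it)|/(\sigma-\frac12)$ if $\frac12+it$ is a zero. By Stirling's formula, both quantities to be estimated are therefore at most $\log|L(s_0)|+O(\delta\log q)$. The Hadamard product also gives $\Real L'/L(s_0)=F+O(\log q)$.

Riesz summation gives, for $s=\sigma+it$ with $\sigma\ge\frac12+\delta$,
\[
-\frac{L'}L(s)=\delta\sum_{m\le x}\frac{\Lambda_L(m)}{m^s}\log\frac xm+\delta\Bigl(\frac{L'}L\Bigr)'(s)+\delta\sum_\rho\frac{x^{\rho-s}}{(\rho-s)^2}+O(x^{1/2-\sigma}),
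\]
where the error accounts for the trivial zeros and the possible pole. Integrate over $\sigma\ge\frac12+\delta$ and take real parts. The sum over $\rho$ contributes at most $e^{-1}\delta F$, and cubes and higher powers of primes contribute $O(1)$. Thus
\[
\log|L(s_0)|\le\Real\mathcal D(t)-(1-e^{-1})\delta F+O(1+\delta\log q),
\]
and $F\ge0$. \qed

\subsection{Averages over zeros}
Assume the Riemann hypothesis for $\zeta_K(s)$, write $\Lambda_K=\Lambda_{\zeta_K}$, and put
\[
\ell=\log_2T,\qquad V=\lfloor\ell/\sqrt{\log\ell}\rfloor,\qquad x=T^{1/(20V)},\qquad z=T^{1/\ell^2}.
\]
Let $f(t)=(\pi T)^{-1/2}\int_T^{2T}e^{-(t-u)^2/T}\,du$. Then $0\le f\le1$ on $\RR$, $f\ge\frac13$ on $[T,2T]$, and $f$ is exponentially small outside $[T/2,3T]$. Hence $N_f:=\sum_\gamma f(\gamma)\asymp T\log T$.

Let $(\xi_p)_{p\le x}$ be independent and uniform on the unit circle, and put
\[
Z=\Real\sum_{p\le x}\sum_{j\ge1}\Lambda_K(p^j)p^{-j/2}\xi_p^j.
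\]
For a Laurent polynomial $G$ in the $\xi_p$, write $G(t)$ for its value at $\xi_p=p^{-it}$. The following is a smoothed form of Landau's formula.

\begin{lem}\label{lem:landau}
Suppose that the coefficients of $G$ have absolute values summing to at most $T^{1/5}$, and that $\prod p^{|e_p|}\le T^{1/10}$ for each of its monomials $\prod\xi_p^{e_p}$. Then
\[
\sum_\gamma f(\gamma)G(\gamma)=N_f\,\EE G-\frac T\pi\,\EE(GZ)+O(T^{1/2}).
\]
\end{lem}

\begin{proof}
It suffices to treat a non-constant monomial, with error $O(T^{1/10}\log T)$. Then $G(t)=e^{-i\alpha t}$, where $\alpha=\log(u/v)\ne0$ and $u,v$ are positive integers with $uv\le T^{1/10}$. Apply Weil's explicit formula \cite[\S5.5]{IK} to the entire function $f(t)e^{-i\alpha t}$. The polar terms are negligible. The archimedean term is $O((\log T)/|\alpha|)$ by one integration by parts, and $|\alpha|\gg T^{-1/10}$. The primes contribute
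\[
-\frac1{2\pi}\sum_m\frac{\Lambda_K(m)}{\sqrt m}\sum_\pm\hat f(\alpha\pm\log m),\qquad\hat f(\beta)=e^{-\beta^2T/4}\int_T^{2T}e^{-i\beta t}\,dt.
\]
A nonzero value of $\alpha\pm\log m$ has modulus $\gg T^{-1/10}$, and at least $\frac12\log m$ if $m>T$. These terms are negligible. A zero value contributes $-T\Lambda_K(m)/(2\pi\sqrt m)$, which agrees with $-(T/\pi)\EE(GZ)$.
\end{proof}

Split $\mathcal D=\mathcal D_1+\mathcal D_2+\mathcal D_3$ into the primes $p\le z$, the primes $z<p\le x$, and the squares, regarded as polynomials in the $\xi_p$. Put $\sigma_i^2=\EE|\mathcal D_i|^2$. By \eqref{eq:rank}, and since $w(p)=1+O(\log p/\log x)$,
\[
\sigma_1^2=r\ell+O(\log\ell),\qquad\sigma_2^2+\sigma_3^2\ll\log\ell.
\]
Expanding the power gives $\EE|\mathcal D_i|^{2m}\le m!\,\sigma_i^{2m}$. For $T/2\le\gamma\le3T$, Lemma~\ref{lem:sound} reads
\begin{equation}\label{eq:point}
\log|\zeta_K'(\rho)|\le\Real\mathcal D(\gamma)+(1+o(1))\ell.
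\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ld}]
Fix a small $\eta>0$. By \eqref{eq:point}, each zero to be counted has $|\mathcal D_1(\gamma)|\ge(a-3\eta)\ell$, or $|\mathcal D_i(\gamma)|\ge\eta\ell$ for $i=2$ or $3$. The polynomial $G=|\mathcal D_i|^{2m}$ is invariant under a common rotation of all the $\xi_p$, so $\EE(GZ)=0$. Whenever Lemma~\ref{lem:landau} applies to it, we deduce that
\[
\#\{T<\gamma\le2T:|\mathcal D_i(\gamma)|\ge Y\}\ll T\log T\cdot m!\,(\sigma_i/Y)^{2m}+T^{1/2}\qquad(Y\ge1).
\]
For $i=2,3$ we may take $m=V$. With $Y=\eta\ell$, the factor $m!(\sigma_i/Y)^{2m}$ is at most $\ell^{-V/2}$, which is smaller than any power of $\log T$. For $i=1$ and $Y=(a-3\eta)\ell$ we may take $m=\lfloor Y^2/\sigma_1^2\rfloor\ll\ell$. By Stirling's formula, the factor is then $(\log T)^{-(a-3\eta)^2/r+o(1)}$.
\end{proof}

\subsection{Negative moments and tails}\label{sec:tails}

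\begin{proof}[Proof of Theorem \ref{thm:moments}]
Put $U_1=-2k\Real\mathcal D_1$, $U_2=-2k\Real(\mathcal D_2+\mathcal D_3)$, $Y=\ell^{2/3}$ and $J=2\lceil\ell^{3/2}\rceil$. Let $E_J$ be the Taylor polynomial of $\exp$ of degree $J$. For real $u$ we have $0<E_J(u)\le e^u+u^J/J!$ and $\max(0,1+u/Y)\le\min(e^{u+Y},2+u^2)$. Hence
\begin{equation}\label{eq:minor}
e^{U_1+U_2+Y}\ge G:=E_J(U_1)\Bigl(1+\frac{U_2}Y\Bigr)-\frac{U_1^J}{J!}(2+U_2^2).
\end{equation}
The polynomial $G$ satisfies the conditions of Lemma~\ref{lem:landau}, since $z^Jx^2=T^{o(1)}$.

By independence, $\EE e^{\lambda U_1}\asymp\exp(k^2\lambda^2\sigma_1^2)$ for bounded $\lambda$. So $\mathfrak M:=\EE e^{U_1}=(\log T)^{rk^2+o(1)}$ and $\|e^{U_1}\|_{1+2/\ell}\ll\mathfrak M$. For $q\ge2$, Khintchine's inequality gives
\[
\|U_1\|_q\ll\sqrt{q\ell},\qquad\|U_2\|_q\ll\sqrt{q\log\ell},\qquad\|Z\|_q\ll\sqrt q\log x.
\]
It follows that
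\[
\|G-e^{U_1}(1+U_2/Y)\|_2\le\|2+U_2^2\|_4\sum_{j\ge J}\frac{\|U_1\|_{4j}^j}{j!}=o(1).
\]
By H\"older's inequality, $\|e^{U_1}U_2/Y\|_{1+1/\ell}\ll\mathfrak M\sqrt{\ell\log\ell}/Y=o(\mathfrak M)$. Therefore $\EE G\sim\mathfrak M$, and
\[
|\EE(GZ)|\le\|G\|_{1+1/\ell}\|Z\|_{\ell+1}\ll\mathfrak M\sqrt\ell\log x=o(\mathfrak M\log T).
\]
Lemma~\ref{lem:landau} now gives $\sum_\gamma f(\gamma)G(\gamma)\gg\mathfrak MT\log T$. With \eqref{eq:point} and \eqref{eq:minor}, we conclude that
\begin{equation}\label{eq:local}
\sum_{T/2\le\gamma\le3T}|\zeta_K'(\rho)|^{-2k}\ge T(\log T)^{1-2k+rk^2-o(1)},
\end{equation}
which proves the theorem.
\end{proof}

Let $K$ be abelian. Under the hypotheses of \cite[Theorem~1.7]{HKMS}, which include linear independence, the limiting distribution $\nu_K$ of $\phi$ is the law of $\sum_{\gamma>0}2|c(\gamma)|\cos t_\gamma$ with independent uniform angles $t_\gamma$. By \eqref{eq:local} with $k=\frac12$, we have $\sum_{0<\gamma\le T}|c(\gamma)|\ge(\log T)^{1+n_K/4-o(1)}$. With probability at least $\exp(-O(T\log T))$, all the cosines with $\gamma\le T$ are at least $\frac12$ and the rest of the series is non-negative. Hence, for large $u$,
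\[
\nu_K([u,\infty))\ge\exp\bigl(-\exp(u^{4/(n_K+4)+\eps})\bigr).
\]
This rules out the exponent $4/5$ in \cite[Question~7.3]{HKMS} for every $K\ne\QQ$.

\section{Quadratic fields}\label{sec:quad}

To prove Theorem~\ref{thm:quad} we find, for most $D$, a low zero of $\zeta(s)$ at which $L(s,\chi_D)$ is small. We use the second moment method, as in the study of maxima of $\zeta(s)$ on short intervals \cite{AOR}. Fix $\frac14<a<\frac12$ and put
\[
\ell=\log_2X,\quad T=e^{\ell/4},\quad y=\exp(\ell^{10}),\quad z=X^{1/\ell^6},\quad x=X^{1/\sqrt\ell}.
\]
Choose $N\asymp T$ ordinates $\gamma_1,\dots,\gamma_N\in[T,2T]$ of $\zeta(s)$ that are at least $1$ apart. Let
\[
S_j=\sum_{y<p\le z}\frac{\chi_D(p)w(p)\cos(\gamma_j\log p)}{\sqrt p},
\]
and let $R_j$ be the same sum over the remaining primes $p\le x$. The prime number theorem, with the classical error term, gives
\begin{equation}\label{eq:pnt}
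\sum_{y<p\le Y}p^{-1-iu}\ll\ell^{-10}\qquad(Y\ge y,\ 1\le|u|\le4T).
\end{equation}
By partial summation, this persists with monotone weights in $[0,1]$.

\begin{lem}\label{lem:second}
For all but $o(X)$ fundamental discriminants $|D|\le X$, some $j$ has $|S_j+a\ell|\le\sqrt\ell$ and $|R_j|\le\sqrt\ell$.
\end{lem}

\begin{proof}
We compare the $\chi_D(p)$ with independent variables in $\{0,\pm1\}$ that take each value $\pm1$ with probability $p/(2p+2)$. By the standard orthogonality relation for quadratic characters, the average of $\chi_D(n)$ over $|D|\le X$ differs from its expectation in this model by $O(nX^{-1/3})$.

Put $g(u)=\exp(-(u+a\ell)^2)$. We claim that the averages of $g(S_j)$, $g(S_i)g(S_j)$ and $g(S_j)R_j^2$ agree with their model expectations up to $O(e^{-\ell^2/5})$. Write $g$ as a Fourier integral. The average of $R_j^2$ is $O(\log\ell)$ in both settings, so frequencies larger than $\ell$ may be discarded. For $W=uS_i+u'S_j$ with $|u|,|u'|\le\ell$, replace $e^{iW}$ by its Taylor polynomial of degree $m-1$, where $m=2\lceil\ell^4\rceil$. The error is at most $W^m/m!$. All the resulting polynomials, including the error majorants, have length and coefficients at most $X^{o(1)}$. Their averages thus agree with the model up to $O(X^{-1/4})$. In the model, Khintchine's inequality gives $\EE\,W^m(1+R_j^2)/m!\ll(C\ell^3/m)^{m/2}\log\ell$ for an absolute $C$. This proves the claim.

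In the model, $R_j$ is independent of $S_j$. By \eqref{eq:pnt}, the covariance of $S_i$ and $S_j$ is $v\mathbf 1_{i=j}+O(\ell^{-10})$, where $v=\ell/2+O(\log\ell)$. Replacing the variables one at a time by Gaussians of the same variance changes $\EE g(S_j)$ and $\EE g(S_i)g(S_j)$ by $O(\sum_{p>y}p^{-3/2})$. For a centred Gaussian vector $S$ with covariance matrix $\Sigma$,
\[
\EE e^{-|S+b|^2}=\det(I+2\Sigma)^{-1/2}\exp\bigl(-b^{\mathsf T}(I+2\Sigma)^{-1}b\bigr).
\]
Uniformly for $i\ne j$, the three averages are therefore $(1+o(1))q$, $(1+o(1))q^2$ and $O(q\log\ell)$, where
\[
q=(1+2v)^{-1/2}\exp\bigl(-a^2\ell^2/(1+2v)\bigr)=e^{-(a^2+o(1))\ell}.
\]
Now $Nq\to\infty$ and $g^2\le g$. By the inequalities of Chebyshev and Markov, almost all $D$ have $\sum_jg(S_j)\ge Nq/2$ and $\sum_jg(S_j)R_j^2/\ell\le Nq/4$. For such $D$, some $j$ with $R_j^2\le\ell$ has $g(S_j)\ge q/4\ge e^{-\ell}$.
\end{proof}

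\begin{proof}[Proof of Theorem \ref{thm:quad}]
Let $K=\QQ(\sqrt D)$, with $D$ and $j$ as in Lemma~\ref{lem:second}. We may assume that \eqref{eq:R} holds and that $\phi$ is bounded on one side, since otherwise there is nothing to prove. By Lemma~\ref{lem:ingham}, the nontrivial zeros of $\zeta_K(s)=\zeta(s)L(s,\chi_D)$ are simple and on the critical line. In this situation $\min(M_K^+,-M_K^-)\ge|c(\gamma)|$ for every ordinate $\gamma$ \cite[Proposition~2.8]{HKMS}.

Apply Lemma~\ref{lem:sound} to $L(s,\chi_D)$ at $\rho=\frac12+i\gamma_j$. The squares of the primes $p\le y$ contribute $O(\log\ell)$. Those of the primes $p>y$ contribute $O(1)$, by \eqref{eq:pnt} and the bound $\sum_{p\mid D,\,p>y}1/p\ll(\log X)/y$. Hence $\log|L(\rho,\chi_D)|\le-a\ell+O(\sqrt\ell)$. The Riemann hypothesis for $\zeta(s)$ gives $|\zeta'(\rho)|\le T^{o(1)}$. Therefore
\[
|c(\gamma_j)|=\frac1{|\rho\zeta'(\rho)L(\rho,\chi_D)|}\ge(\log X)^{a-1/4-o(1)},
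\]
and it remains to take $a$ close to $\frac12$.
\end{proof}

\section{Conclusions and conjectures}

The estimate \eqref{eq:early} isolates a concrete obstacle to an unconditional proof that $M^\pm=\pm\infty$. An affirmative answer to the following question would be enough.

\begin{quest}
Is it true, for all large $U$, that $\sum_{0<\gamma\le U}\sin^2(\gamma y/2)>U(\log U)^{0.62}$ whenever $U\le y\le\exp(U(\log U)^{0.62})$?
\end{quest}

The mean value of this sum is $N(U)/2\asymp U\log U$, and in attacking the question one may assume the Riemann hypothesis and the simplicity of the zeros. It would also be desirable to have a form of Theorem~\ref{thm:main} that involves the M\"obius function alone.

\begin{quest}
Is the bound $M(x)\ll\sqrt x$ incompatible with the bound $M(x+h)-M(x)\ll\sqrt{h\log_2x}$ for $x/\log x\le h\le x$?
\end{quest}

\end{document}
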